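\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PrA}{\mathsf{PrA}}
\newcommand{\Alt}{\mathsf{PrA}_{\mathit{alt}}}
\newcommand{\RCF}{\mathsf{RCF}}
\newcommand{\Tarski}{\mathsf{Tarski}}
\newcommand{\Cut}{\mathit{Cut}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Lub}{\mathit{Lub}}

\begin{document}
\title[Speedups by Single Axioms]{Speedups by Single Axioms for Presburger Arithmetic and Real Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daoud and Pakhomov proved that the induction schema in Presburger arithmetic and the least upper bound schema for real closed fields give double exponential speedups over the axiomatizations by divisibility axioms and by root axioms. We give a short proof of both theorems. Our witnesses are themselves instances of the schemas, so their short proofs have one line. The instances come from a single formula of linear size, read additively in one theory and multiplicatively in the other. The argument also improves the rate of speedup from $2^{2^{x^{\varepsilon}}}$ to $2^{2^{\delta x}}$.
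\end{abstract}

\maketitle

\section{Introduction}
G\"odel \cite{Goed36} observed that passing to a stronger theory can drastically shorten proofs of sentences that were already provable. Large speedups also occur for conservative extensions; Pudl\'ak's survey \cite{Pud98} describes these results. Recently, Daoud and Pakhomov \cite{DP26} studied the phenomenon for different axiomatizations of one complete decidable theory.

They consider two pairs of axiomatizations. Presburger arithmetic is axiomatized by the induction schema ($\PrA$), or by division with remainder by each prime ($\Alt$). The theory of real closed fields is axiomatized by the least upper bound schema ($\Tarski$), or by the existence of square roots and of roots of odd-degree polynomials ($\RCF$). Their main results \cite[Theorems 3.14 and 4.16]{DP26} give, for each pair, sentences that have proofs of size polynomial in $n$ from the schema, but only proofs of size greater than $2^{2^n-1}$ in the other axiomatization. This is a $2^{2^{x^\varepsilon}}$-speedup for some $\varepsilon>0$.

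We reprove both results, for the same theories and with the same lower bound, using different witnesses (Theorems~\ref{thm:PrA} and~\ref{thm:RCF}). Our sentences and their short proofs have size linear in $n$. Hence the rate is $2^{2^{\delta x}}$ for some $\delta>0$, and every $\varepsilon<1$ is admissible above.

The simplification comes from taking \emph{an instance of the schema itself} as the witness. We use induction for the formula $kx\le w$ and the least upper bound principle for the formula $x^k\le w$, where $k<2^{2^n}$ and $w$ are parameters. There is then no formal derivation to construct or to measure. In \cite{DP26} two such derivations are needed, together with auxiliary hypotheses on multiplication and exponentiation that must afterwards be verified in the countermodels. We only have to see that our formula, with $k$ a large prime, defines a cut without an endpoint in a suitable model. In addition, one explicit formula replaces the two recursive definitions of \cite{DP26} and the appeal to Solovay's theorem on iterated definitions. A maximal subfield of $\mathbb R$ replaces the tower of fields and the general irreducibility criterion for binomials.

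The other ingredients are known. The plan of forcing a proof to contain a long axiom, by means of a countermodel attached to a large prime, is that of \cite{DP26}. Short formulas for bounded multiplication and exponentiation go back to Fischer and Rabin \cite{FR74}. We obtain ours from repeated squaring and the path-doubling argument of Savitch \cite{Sav70}, with the quantifier trick of Stockmeyer and Meyer \cite{SM73} and the usual reuse of variables (see \cite{FR79}). Our countermodels are variants of those in \cite{DP26}, where the additive one is taken from Smory\'nski \cite[p.~329]{Smo91}. For fields that lack roots in a prescribed prime degree, see also Shipman \cite{Shi07}.

Daoud and Pakhomov also prove a separate triple exponential upper bound for proofs in $\Alt$. We do not treat that result here.

\section{Preliminaries}
\subsection{Conventions}\label{sec:conventions}
Our definitions of size, proof and speedup, and of all the theories, are those of \cite{DP26}.

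\smallskip\noindent\emph{Sizes and proofs.} The size of a formula or proof is its number of symbols, with indices of variables written in binary. Proofs are taken in a standard Hilbert-style calculus. Thus an axiom is a one-line proof of itself, and a proof is at least as long as any axiom it uses.

\smallskip\noindent\emph{Abbreviations and schemas.} For $k\in\mathbb N$, the terms $kt$ and $t^k$ are the $k$-fold sum and product of $t$, and the numeral $\bar k$ is the $k$-fold sum of $1$. Formulas in a schema may contain parameters, and the axioms are the universal closures of the instances.

\smallskip\noindent\emph{Speedup.} Let $(\varphi_n)_{n<\omega}$ be sentences provable in both $T$ and $U$, and let $m_n$ be the least size of a $T$-proof of $\varphi_n$. They witness an \emph{$f$-speedup} of $T$ over $U$ if $m_n\to\infty$ and, for all large $n$, no $U$-proof of $\varphi_n$ has size less than $f(m_n)$.

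\smallskip\noindent\emph{Primes.} Bertrand's postulate \cite{Che52} provides a prime strictly between $m$ and $2m$ for each integer $m\ge2$. So for every $n\ge1$ there is an odd prime $p$ with
\begin{equation}\label{eq:prime}
2^{2^n-1}<p<2^{2^n}.
\end{equation}

\subsection{A short formula for cuts}
Let $(\circ,e)$ be either $(+,0)$ or $(\cdot,1)$, and let $\le$ abbreviate a fixed formula with two free variables. We write $a^{[k]}$ for $a\circ\dots\circ a$ with $k$ factors, where $a^{[0]}=e$. Thus $a^{[k]}$ is $ka$ in the first case and $a^k$ in the second.

\begin{lemma}\label{lem:cut}
There are formulas $\Cut_n(x,y,w)$ of size $\Theta(n)$, built from $0,1,+,\circ,\le$, with the following property. If $(M,+,0)$ and $(M,\circ,e)$ are monoids and $a,b,c\in M$, then
\[
M\models\Cut_n(a,b,c)\iff b=\bar k\text{ and }a^{[k]}\le c\text{ for some natural }k<2^{2^n}.
\]
\end{lemma}
\begin{proof}
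Let $\vec u,\vec v,\vec r,\vec s,\vec t$ be five fixed disjoint pairs of variables other than $x,y,w$. Equalities between tuples are read coordinatewise. For a given value $a$ of $x$, the formula
\[
W_0:\quad \vec v=(u_1+u_1,\ u_2\circ u_2)\ \vee\ \vec v=(u_1+u_1+1,\ u_2\circ u_2\circ x)
\]
defines the edges $\vec u\to\vec v$ of a directed graph on $M^2$. The edges leaving the vertex $V_k=(\bar k,a^{[k]})$ lead to $V_{2k}$ and $V_{2k+1}$. By induction on $\ell$, the walks of length $\ell$ from $V_0=(0,e)$ therefore end exactly at the vertices $V_k$ with $k<2^\ell$.

Define $W_{n+1}(x,\vec u,\vec v)$ to be
\[
\exists\vec r\,\forall\vec s,\vec t\,\Big[\big((\vec s,\vec t)=(\vec u,\vec r)\vee(\vec s,\vec t)=(\vec r,\vec v)\big)\to\exists\vec u,\vec v\,\big((\vec u,\vec v)=(\vec s,\vec t)\wedge W_n\big)\Big].
\]
The conclusion of this implication is equivalent to $W_n(x,\vec s,\vec t)$. Hence $W_{n+1}$ is equivalent to $\exists\vec r\,(W_n(x,\vec u,\vec r)\wedge W_n(x,\vec r,\vec v))$, and so $W_n$ says that there is a walk of length $2^n$ from $\vec u$ to $\vec v$. The string $W_n$ occurs in $W_{n+1}$ once and unchanged, so each step adds the same number of symbols. It remains to put
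\[
\Cut_n(x,y,w):\quad\exists\vec u,\vec v\,\big(\vec u=(0,e)\wedge W_n\wedge v_1=y\wedge v_2\le w\big).\qedhere
\]
\end{proof}

\section{Speedup in Presburger Arithmetic}
\subsection{Theories}
The language is $\{0,1,+\}$, and $x\le y$ stands for $\exists z\,(x+z=y)$.

\begin{defi}
The theory $\PrA^-$ says that $+$ is associative, commutative and cancellative with neutral element $0$, that $x+1\ne0$ for all $x$, that every non-zero element has the form $y+1$, and that any two elements are $\le$-comparable. The theory $\PrA$ adds the induction schema
\[
\phi(0)\wedge\forall x\,(\phi(x)\to\phi(x+1))\to\forall x\,\phi(x).
\]
The theory $\Alt$ instead adds to $\PrA^-$, for every prime $q$, the \emph{$q$-axiom}
\[
\forall x\bigvee_{0\le s<q}\exists z\,(qz+\bar s=x\ \vee\ qz+x=\bar s).
\]
\end{defi}

The $q$-axiom has size greater than $q$. By Presburger's completeness theorem \cite{Pre29} (see \cite{Smo91}), $\Alt$ proves every sentence true in $(\mathbb N;0,1,+)$. Prime moduli suffice here, since division with remainder by a product can be done one factor at a time.

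\subsection{Speedup}
Take $(\circ,e)=(+,0)$ in Lemma~\ref{lem:cut}. Let $\Ind_n$ be the induction axiom for $\Cut_n(x,y,w)$, with parameters $y,w$.

\begin{lemma}\label{lem:PrA}
Let $p<2^{2^n}$ be a prime. Then $\Ind_n$ fails in some model of $\PrA^-$ that satisfies the $q$-axioms for all primes $q\ne p$.
\end{lemma}
\begin{proof}
Let $A$ be the additive group of rationals with denominator prime to $p$. Order $A\times\mathbb Z$ lexicographically, comparing first coordinates first. This is an ordered Abelian group with least positive element $(0,1)$. Hence its non-negative part $M$, with $0=(0,0)$ and $1=(0,1)$, is a model of $\PrA^-$ in which $\le$ defines the lexicographic order. In this model $\bar k=(0,k)$.

Let $q\ne p$ be a prime and $(\alpha,j)\in M$. Write $j=qi+s$ with $0\le s<q$. Then $(\alpha/q,i)\in M$ and $(\alpha,j)=q(\alpha/q,i)+\bar s$, so the $q$-axiom holds.

Put $c=(1,0)$. By Lemma~\ref{lem:cut}, and because $1/p\notin A$, the formula $\Cut_n(x,\bar p,c)$ defines the set
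\[
\{a\in M: pa\le c\}=\{(\alpha,j)\in M:\alpha<1/p\}.
\]
This set contains $0$, is closed under adding $1$, and omits $c$. So $\Ind_n$ fails.
\end{proof}

\begin{thm}[Speedup]\label{thm:PrA}
The sentence $\Ind_n$ has a $\PrA$-proof of size $\Theta(n)$ and is provable in $\Alt$. For $n\ge1$, all its $\Alt$-proofs have size greater than $2^{2^n-1}$. Consequently $\PrA$ has a $2^{2^{\delta x}}$-speedup over $\Alt$ for some $\delta>0$, and a $2^{2^{x^\varepsilon}}$-speedup for every $0<\varepsilon<1$.
\end{thm}
\begin{proof}
The sentence $\Ind_n$ is an axiom of $\PrA$ of size $\Theta(n)$, so its shortest $\PrA$-proof has size $m_n=\Theta(n)$. It is true in $\mathbb N$, hence provable in $\Alt$. Choose $p$ as in \eqref{eq:prime}. By Lemma~\ref{lem:PrA} and soundness, every $\Alt$-proof of $\Ind_n$ contains the $p$-axiom, and so has size greater than $p>2^{2^n-1}$.

Choose $\delta>0$ such that $\delta m_n\le n-1$ for all large $n$. For $0<\varepsilon<1$ and all large $n$ we get
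\[
2^{2^n-1}\ \ge\ 2^{2^{n-1}}\ \ge\ 2^{2^{\delta m_n}}\ \ge\ 2^{2^{m_n^\varepsilon}}.\qedhere
\]
\end{proof}

\begin{remark}
In a model of $\PrA^-$, each set defined by $\Cut_n$ with parameters is empty, is the whole model, or has the form $\{a:ka\le c\}$ with $0<k<2^{2^n}$. Induction is trivial for the first two. For the third it holds exactly when $ka\le c<ka+\bar k$ for some $a$. So $\Ind_n$ expresses division with remainder by all $0<k<2^{2^n}$. Apart from the endpoint $k=2^{2^n}$, this is also the meaning of the witnesses in \cite{DP26}.
\end{remark}

\section{Speedup over the Theory of Real Closed Fields}
\subsection{Theories}
The language is now $\{0,1,+,\cdot\}$, and $x\le y$ stands for $\exists z\,(x+z\cdot z=y)$.

\begin{defi}
The theory $\RCF^-$ says that the structure is an ordered field with respect to $\le$. The theory $\Tarski$ adds the least upper bound schema
\begin{multline*}
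\exists d\,\phi(d)\wedge\exists b\,\forall x\,(\phi(x)\to x\le b)\to{}\\
\exists c\,\big(\forall x\,(\phi(x)\to x\le c)\wedge\forall b\,(\forall x\,(\phi(x)\to x\le b)\to c\le b)\big).
\end{multline*}
The theory $\RCF$ instead adds to $\RCF^-$ the \emph{square root axiom} $\forall z\,(0\le z\to\exists x\;x\cdot x=z)$ and, for every odd $m$, the \emph{root axiom of degree $m$},
\[
\forall a_0,\dots,a_{m-1}\,\exists x\;x^m+a_{m-1}x^{m-1}+\dots+a_0=0.
\]
\end{defi}

The root axiom of degree $m$ has size greater than $m$. By Tarski's completeness theorem \cite{Tar51}, $\RCF$ proves every sentence true in $(\mathbb R;0,1,+,\cdot)$.

\subsection{Speedup}
Take $(\circ,e)=(\cdot,1)$ in Lemma~\ref{lem:cut}. Let $\Lub_n$ be the least upper bound axiom for $\Cut_n(x,y,w)$, with parameters $y,w$.

\begin{lemma}\label{lem:RCF}
Let $p<2^{2^n}$ be an odd prime. Then $\Lub_n$ fails in some model of $\RCF^-$ that satisfies the square root axiom and the root axioms of all odd degrees $m<p$.
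\end{lemma}
\begin{proof}
The polynomial $X^p-2$ is irreducible over $\mathbb Q$ by Eisenstein's criterion. Irreducibility passes to the union of a chain of fields, since a factorization has finitely many coefficients. By Zorn's lemma there is a maximal subfield $K\subseteq\mathbb R$ over which $X^p-2$ is irreducible. For the real number $\beta=2^{1/p}$ we have $[K(\beta):K]=p$, and in particular $\beta\notin K$.

We claim that $K$ contains every real $\xi$ with $[K(\xi):K]<p$. Indeed,
\[
[K(\xi,\beta):K(\xi)]\cdot[K(\xi):K]=[K(\xi,\beta):K(\beta)]\cdot p,
\]
so the prime $p$ divides $[K(\xi,\beta):K(\xi)]$. Thus $X^p-2$ is still irreducible over $K(\xi)$, and $\xi\in K$ by maximality.

Since $2<p$, the claim shows that $K$ contains the square roots of its non-negative elements. Hence $\le$ defines the usual order on $K$, and $K$ satisfies $\RCF^-$ and the square root axiom. Real polynomials of odd degree have real roots, so the claim also gives the root axioms of odd degree $m<p$.

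By Lemma~\ref{lem:cut}, the formula $\Cut_n(x,\bar p,\bar2)$ defines the set
\[
\{a\in K:a^p\le2\}=\{a\in K:a<\beta\}.
\]
This set is non-empty and bounded above. It has no least upper bound in $K$, because $K\supseteq\mathbb Q$ is dense in $\mathbb R$ and $\beta\notin K$. So $\Lub_n$ fails.
\end{proof}

\begin{thm}[Speedup]\label{thm:RCF}
The sentence $\Lub_n$ has a $\Tarski$-proof of size $\Theta(n)$ and is provable in $\RCF$. For $n\ge1$, all its $\RCF$-proofs have size greater than $2^{2^n-1}$. Consequently $\Tarski$ has a $2^{2^{\delta x}}$-speedup over $\RCF$ for some $\delta>0$, and a $2^{2^{x^\varepsilon}}$-speedup for every $0<\varepsilon<1$.
\end{thm}
\begin{proof}
The sentence $\Lub_n$ is an axiom of $\Tarski$ of size $\Theta(n)$. It is true in $\mathbb R$, hence provable in $\RCF$. Choose $p$ as in \eqref{eq:prime}. By Lemma~\ref{lem:RCF} and soundness, every $\RCF$-proof of $\Lub_n$ contains a root axiom of degree at least $p$, and so has size greater than $p>2^{2^n-1}$. The rates follow by the computation that ends the proof of Theorem~\ref{thm:PrA}.
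\end{proof}

\begin{remark}
In a calculus polynomially equivalent to ours, the short proofs have size $n^{O(1)}$ and the long ones have size at least $2^{2^{n-O(1)}}$. Both theorems therefore give a $2^{2^{x^\varepsilon}}$-speedup, for some $\varepsilon>0$, in every such calculus.
\end{remark}

\section{Open problems}
Our argument does not close the gap between the double exponential lower bound and the triple exponential upper bound of \cite{DP26} for $\PrA$ over $\Alt$. Nor does it give the elementary upper bound for $\RCF$ conjectured there. To bound either speedup from above, it suffices to consider instances of the schema. Indeed, suppose that every instance of size at most $m$ has a proof of size at most $g(m)\ge1$ in the other axiomatization. Inserting these proofs translates any proof of size $m$ into one of size $O(m\,g(m))$. How fast must $g$ grow in the two cases?

\section{AI use disclosure}
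This paper was written by the AI assistant Claude.

\end{document}
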